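# Yang–Mills flow lines on surfaces and energy flow lines on loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swoboda proved that the mod 2 Morse homologies of a perturbed Yang–Mills functional on the round sphere and a perturbed energy functional on the based loop group are isomorphic. We match flow lines themselves, without perturbation. For every metric on $S^2$, the Yang–Mills flow is Morse–Bott–Smale, and its moduli spaces of flow lines are diffeomorphic to those of the Kähler energy flow on the loop group. In every genus, we identify the Yang–Mills trajectories with those of an energy gradient flow on a space of paths in the group. We also prove the homology isomorphism in every genus, equivariantly and with arbitrary coefficients.

## 1. Results

Let $K$ be a compact connected Lie group with an invariant inner product and complexification $G$. Let $\Sigma$ be a closed connected oriented Riemannian surface of genus $h$, scaled to have area 1, with base point $x_0$. Put
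$$X=\bigsqcup_P\mathcal A(P)/\mathcal G_0(P),\qquad \mathrm{YM}(A)=\tfrac12\int_\Sigma|F_A|^2 .$$
Here $P$ runs over the isomorphism classes of $K$-bundles, $\mathcal A(P)$ is the space of smooth connections, and $\mathcal G_0(P)$ consists of the gauge transformations fixing a frame $p_0$ over $x_0$.

For $\rho\in K^{2h}$ write $[\rho]=\prod_j[\rho_{2j-1},\rho_{2j}]$, and put
$$\mathcal P=\{(\rho,\gamma)\in K^{2h}\times H^1([0,1],K):\gamma(0)=1,\ \gamma(1)=[\rho]\},\qquad E=\tfrac12\int_0^1|\gamma'|^2 .$$
For $h=0$ this is the based loop group $\Omega K$. The group $K$ acts on $X$ by changing the frame, and on $\mathcal P$ by conjugation.

### Previous results

On $S^2$, holonomy matches the critical points of $\mathrm{YM}$ and $E$ and their indices [AB, FH], and $\mathrm{YM}$ splits as $E$ plus a square [Gra]. Davies [Da] and Fine [Fi] extended the energy comparison and the correspondence of critical points to higher genus. Atiyah asked whether the correspondence on $S^2$ extends to the full Morse theory.

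Swoboda [Sw1] answered this at the level of homology. For the round sphere and generic perturbations, he identified the $\mathbb Z/2$ Morse complexes of the Yang–Mills flow and of the heat flow on $\Omega K$ below corresponding levels. His thesis contains an equivariant version. He left higher genus open, and he used perturbations because the Morse–Smale condition was not known [Sw2, §1].

That isomorphism does not compare flow lines. The critical manifolds are flag manifolds of even index, so both differentials vanish for a perfect auxiliary Morse function (compare [Sa]).

The strongest result I know on unperturbed flow lines is Wilkin's [W1]. For $U(n)$, he determines which isomorphism classes of bundles meet an unstable set, and hence which critical points are joined by a flow line. For quivers he also identifies unstable sets with negative slices locally [W2].

### New results

A *trajectory* is a solution of a flow, defined for all $s\in\mathbb R$, that converges as $s\to-\infty$. Spaces of trajectories carry the compact-open topology. The *unstable manifold* of a critical set is the space of trajectories starting in it, mapped to the ambient space by evaluation at $s=0$.

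For $h=0$, the critical manifolds of both functionals are the conjugacy classes $Z_\lambda\cong K/K_\lambda$ of homomorphisms $\lambda:S^1\to K$.

**Theorem A.** *Give $S^2$ any metric, and give $\Omega K$ its standard Kähler metric.*

1. *The unperturbed Yang–Mills flow is Morse–Bott–Smale: the unstable manifold of every critical point is transverse to the stable manifold of every $Z_\mu$.*
2. *For each $\lambda$ there is a $K$-equivariant homeomorphism between the Yang–Mills trajectories and the energy trajectories starting in $Z_\lambda$. It is a diffeomorphism on nonconstant trajectories and commutes with time translation. It preserves the initial critical point and the terminal critical manifold.*

*In particular, for all $\lambda,\mu$, the two moduli spaces of flow lines from $Z_\lambda$ to $Z_\mu$ are equivariantly diffeomorphic.*

In any genus, §2.2 defines a gradient flow of $E$ on $\mathcal P$, using a gauge-invariant Sobolev metric.

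**Theorem B.** *In every genus there is an equivariant, energy-preserving bijection between the critical points of $\mathrm{YM}$ and $E$. For each component $Z$ of the Yang–Mills critical set, it extends to an equivariant homeomorphism between the trajectories starting in $Z$ of the Yang–Mills flow and of the flow of §2.2. This homeomorphism commutes with time translation and preserves initial points. Corresponding trajectories converge modulo $K$, as $s\to+\infty$, to corresponding critical points.*

In positive genus the critical sets can be singular, so we formulate the homological statement with sublevel sets.

**Theorem C.** *In every genus, and for every $c$, the equivariant holonomy map $\Phi:X\to\mathcal P$ of §6 restricts to a weak homotopy equivalence*
$$\{\mathrm{YM}<c\}\longrightarrow\{E<c\}.$$
*It therefore induces isomorphisms in ordinary and Borel-equivariant homology and cohomology with any coefficients. These respect cup products and the inclusions of sublevel sets.*

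By the parity remark above, the case $h=0$ with $\mathbb Z/2$ coefficients recovers the isomorphism of homology groups in [Sw1]. Theorem C builds on the Gravesen–Fine splitting. Theorems A and B are the main new results.

We do not compare individual trajectories of the $L^2$ heat flow on $\Omega K$. Nor do we claim that the homeomorphisms for different $Z$ fit together continuously.

## 2. Two flows

### 2.1 Conventions and quoted facts

None of the flows depends on the invariant inner product. In §§2–5 we therefore embed $K\subset U(n)$ and use the trace form. Sections of $i\,\mathrm{ad}P$ are called Hermitian, and $\mathfrak g_P=\mathrm{ad}P\otimes\mathbb C$. Holonomy is normalized so that parallel transport sends $p_0$ to $p_0\,\mathrm{hol}^{-1}$.

For a $(0,1)$-form $b$, let $A+b$ be the connection with operator $\bar\partial_A+b$. Complex gauge transformations act by $\bar\partial_{g\cdot A}=g\bar\partial_Ag^{-1}$. Put $R(A)=i{*}F_A$ and $\Delta_A=d_A^*d_A$. A Hermitian section $u$ acts infinitesimally by
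$$\delta A=i{*}d_Au,\qquad \delta R=\Delta_Au. \tag{1}$$
We study flows of the form
$$\dot A=-i{*}d_A\,v(A). \tag{2}$$
The Yang–Mills flow is the case $v=R$. By (1), if $A(s)$ solves (2) and $\dot q=-v(A(s))q$, then $q(s)^{-1}\cdot A(s)$ is constant.

We use three known facts.

**(F1)** [Do, Rå; Tr, Theorem A]. The Yang–Mills flow from a smooth connection $A$ has a unique smooth solution for $s\ge0$. It converges in $W^{1,2}$ to a Yang–Mills connection, whose energy is the infimum of $\mathrm{YM}$ on the complex gauge orbit of $A$. Every connection with this energy in the $W^{1,2}$-closure of the orbit is gauge equivalent to the limit. The gauge class $\mathrm{gr}(A)$ of the limit thus depends only on the complex orbit.

**(F2)** [Do; Tr, §6]. For a smooth connection $B$, a unitary gauge transformation $k$ and a Hermitian $w$, put
$$\mathcal M(ke^w)=\int_0^1\langle w,R(e^{tw}\cdot B)\rangle\,dt .$$
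Then $\frac d{ds}\mathcal M(q)=\langle\mathrm{Herm}(\dot qq^{-1}),R(q\cdot B)\rangle$. By (1) the integrand is nondecreasing in $t$, so $\mathcal M(ke^w)\ge\langle w,R(B)\rangle$. Both statements extend by density to $W^{1,3}$ gauge transformations.

**(F3)** [Ma]. A flat $L^3$ connection on a surface has local parallel frames of class $W^{1,3}$.

### 2.2 The energy flow on $\mathcal P$

Choose a closed disc $D\subset\Sigma$ with smooth boundary $C$, parametrized by $t\in\mathbb R/\mathbb Z$ starting at $x_0$. Let $\Sigma^\circ=\overline{\Sigma\setminus D}$, and choose standard generators of $\pi_1(\Sigma^\circ)$ whose product of commutators is $C$. Regard the measure $\nu=dt$ on $C$ as a distribution on $\Sigma$.

We use $L^3$ connections and $W^{1,3}$ gauge transformations, so that $R(A)\in W^{-1,3}$. The map $m\mapsto m\nu$ from $L^2(C)$ to $W^{-1,3}$ is compact, being dual to the trace map. Define
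$$\mathcal A_\nu=\{A: R(A)=m\nu\text{ for some }m\in L^2(C)\},$$
with the topology of $(A,m)\in L^3\times L^2$. The next lemma is a version of the familiar description of $\mathcal P$ by framed flat connections. Woodward [Wo] studies a different gradient flow on that space.

**Lemma 1.** *There is an equivariant homeomorphism $\bigsqcup_P\mathcal A_\nu(P)/\mathcal G_0\cong\mathcal P$ under which $E=\frac12\int|m|^2d\nu$. A sequence of bounded energy has, after gauge transformations, an $L^3$-convergent subsequence.*

*Proof.* By (F3), $p_0$ extends to parallel frames $e$ over $D$ and $e'$ over the universal cover of $\Sigma^\circ$. Their derivatives are bounded pointwise by the connection form, so they are $W^{1,3}$ up to the boundary. By Arzelà–Ascoli and uniqueness, they depend continuously on $A$.

Let $\rho$ be the holonomy on $\Sigma^\circ$, and write $e=e'\gamma$ along $C$. Then $\gamma(0)=1$ and $\gamma(1)=[\rho]$. Extend $e$, and with it $\gamma$, across $C$. In this frame the connection form is $0$ on $D$ and $\gamma^{-1}d\gamma$ outside. Stokes' theorem gives
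$${*}F_A=\pm\gamma^{-1}\gamma'\,\nu,$$
first for smooth $\gamma$ and then by approximation. So $\gamma\in H^1$, it depends continuously on $(A,m)$, and $|m|=|\gamma'|$.

The pair $(\rho,\gamma)$ determines the based gauge class, because the isomorphisms of flat bundles on the two sides agree along $C$.

Conversely, given $(\rho,\gamma)$, glue the two flat bundles by $e=e'\gamma$. Locally in the data, choose the flat connection on $\Sigma^\circ\times K$ smoothly in $\rho$, and write the gluing loop as a fixed smooth based loop times $\exp\zeta$. Extend $\zeta$ by a bounded operator $W^{2/3,3}(C)\to W^{1,3}(\Sigma^\circ)$, and absorb $\exp\zeta$ into a gauge transformation over $\Sigma^\circ$. This gives connections on a fixed bundle that depend continuously in $L^3$ on $\rho$ and $\zeta\in W^{2/3,3}$. The inclusion $H^1(C)\subset W^{2/3,3}(C)$ is compact, so the remaining claims follow. ∎

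For every $L^3$ connection, the operator $\Delta_A+\nu:W^{1,3}\to W^{-1,3}$ is invertible. Indeed, it is a compact perturbation of $\Delta_B+1$ with $B$ smooth, since $W^{1,3}\subset C^0$ and $L^{3/2}\subset W^{-1,3}$ are compact. Integration by parts shows that an element of its kernel is parallel and vanishes on $C$, hence is zero.

The *energy flow* is (2) with
$$v(A)=(\Delta_A+\nu)^{-1}R(A).$$
It is a smooth, gauge-equivariant ordinary differential equation on the space of $L^3$ connections. By (1),
$$\dot R=-\Delta_Av=-R+v\nu. \tag{3}$$
So it preserves $\mathcal A_\nu$, where $\dot m=v-m$ and $\Delta_Av=(m-v)\nu$.

On $\mathcal A_\nu$ it is the negative gradient flow of $E$ for the metric $\|\delta A\|^2_{L^2(\Sigma)}+\|\delta m\|^2_{L^2(\nu)}$. Indeed, tangent vectors satisfy $i{*}d_A\delta A=\delta m\,\nu$, so
$$\langle i{*}d_Av,\delta A\rangle+\int\langle m-v,\delta m\rangle d\nu=\int\langle m,\delta m\rangle d\nu .$$

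By Lemma 1, the continuous gauge-invariant functions $\|v\|_\infty$ and $\|d_Av\|_{L^3}$ are bounded on sets of bounded energy. Hence solutions in $\mathcal A_\nu$ exist for all positive time. The flow descends to $\mathcal P$, just as the Yang–Mills flow descends to $X$.

### 2.3 Common notation

We treat the two flows together.

| | Case Y (Yang–Mills) | Case E (energy) |
|---|---|---|
| connections | $\mathcal A$, with the $C^\infty$ topology | $\mathcal A_\nu$ |
| measure $\omega$ | area | $\nu$ |
| function $f$ | $0$ | $f\in W^{1,3}$, $\Delta f=\nu-1$, $\int f=0$ |
| space of sections $\mathfrak B$ | $H^l$, any $l\ge4$ | $W^{1,3}$ |

In both cases $R=m\omega$, and
$$\frac d{ds}\,\frac12\int|m|^2d\omega=-\|d_Av\|_{L^2}^2-\|m-v\|^2_{L^2(\omega)}. \tag{4}$$
A connection is stationary exactly when $R=\Lambda\omega$ with $\Lambda$ parallel. In that case $v=\Lambda$ and the energy is $\frac12|\Lambda|^2$. By Chern–Weil theory, the eigenvalues of $\Lambda$ lie in $\frac{2\pi}{n!}\mathbb Z$.

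Trajectories in $X$ and $\mathcal P$ are, by definition, the images of trajectories of connections. Two of the latter with the same image differ by a time-independent based gauge transformation. This follows from forward uniqueness and freeness of the action.

**Lemma 2.** *For a smooth Yang–Mills connection $A_0$, put $\Lambda=R(A_0)$ and $\tilde A_0=e^{f\Lambda}\cdot A_0$. In case E, the map $A_0\mapsto\tilde A_0$ induces an equivariant, energy-preserving bijection between the critical sets in $X$ and $\mathcal P$.*

*Proof.* If $\Lambda$ is parallel, then $e^{f\Lambda}$ adds the 1-form $i({*}df)\Lambda$ to the connection. This keeps $\Lambda$ parallel and adds $(\nu-1)\Lambda$ to $R$. So $e^{\pm f\Lambda}$ exchange the conditions $R=\Lambda$ and $R=\Lambda\nu$.

It remains to check regularity. Let $A$ be an $L^3$ connection with $R(A)=\Lambda$ parallel. If $\theta$ is a local primitive of the area form, then $A+i\theta\Lambda$ is flat. In its parallel frames $\Lambda$ is constant and $A=-i\theta\Lambda$ is smooth. Gauge transformations between smooth connections are smooth, so these frames define a smooth bundle, which is $W^{1,3}$-isomorphic to $P$. Approximating this isomorphism by a smooth one shows that $A$ is based gauge equivalent to a smooth connection on $P$. That connection is unique up to smooth based gauge transformations. ∎

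## 3. Both flows are linear on unstable manifolds

Fix a smooth Yang–Mills connection $A_0$, and put $\Lambda=R(A_0)$. Let $\mathfrak g_\kappa\subset\mathfrak g_P$ be the eigenbundles of $\mathrm{ad}\Lambda$, and put $\mathfrak u=\bigoplus_{\kappa<0}\mathfrak g_\kappa$. On $\mathfrak g_\kappa$ we have $i{*}F=\kappa$, so $\mathfrak u$ has no nonzero holomorphic sections.

Let $N(A_0)$ be the space of harmonic $\mathfrak u$-valued $(0,1)$-forms. Its dimension is locally constant in $A_0$ by Riemann–Roch.

**Lemma 3.** *Let $N=\bigoplus_{\kappa<0}N_\kappa$, where $N_\kappa$ is any complement to $\operatorname{im}\bar\partial_{A_0}$ in $\Omega^{0,1}(\mathfrak g_\kappa)$. For each $\mathfrak u$-valued $(0,1)$-form $b$ of class $L^3$ or $H^{l-1}$, there are a unique $a\in N$ and a unique section $x$ of $\mathfrak u$, with one more derivative, such that*
$$A_0+b=e^x\cdot(A_0+a).$$
*Both depend polynomially on $b$.*

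*Proof.* The $\kappa$-component of the equation reads $a_\kappa-\bar\partial x_\kappa=b_\kappa+\cdots$. The omitted terms are brackets of components of $x$, $\bar\partial x$ and $a$ with indices in $(\kappa,0)$. Solve successively, in decreasing order of $\kappa$. Each step has a unique solution because $\bar\partial$ is injective on $\mathfrak g_\kappa$. ∎

The next lemma holds even at singular points of the critical set.

**Lemma 4.** *There is $\varepsilon>0$, depending only on the spectrum of $\Lambda$, such that every trajectory starting at $\tilde A_0$ satisfies $\|v(A(s))-\Lambda\|_{\mathfrak B}=O(e^{\varepsilon s})$ as $s\to-\infty$.*

*Proof.* Let $\kappa_j$ be the distinct eigenvalues of $\Lambda$ on the associated rank $n$ bundle. Since $v\to\Lambda$ uniformly, for $s\ll0$ there are spectral projections $\Pi_j$ of $v$ for the eigenvalues near $\kappa_j$. The resolvent formula gives $|d_A\Pi_j|\le C_0|d_Av|$.

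We use the Chern–Weil formula
$$2\pi\deg(\operatorname{im}\Pi_j)=\int\operatorname{tr}(\Pi_jm)\,d\omega+i\int\operatorname{tr}(\Pi_j\,d_A\Pi_j\wedge d_A\Pi_j),$$
which holds in case E by density. The left side is independent of $s$. Letting $s\to-\infty$ shows that it equals $\kappa_j\operatorname{rank}\Pi_j$.

Put $\hat\Lambda=\sum\kappa_j\Pi_j$, so that $|\hat\Lambda|=|\Lambda|$. Then
$$\tfrac12\int|m|^2d\omega\ \ge\ \int\langle\hat\Lambda,m\rangle d\omega-\tfrac12|\Lambda|^2\ \ge\ \tfrac12|\Lambda|^2-C_1\|d_Av\|_{L^2}^2 ,$$
where $C_1$ depends only on the spectrum. By (4), the deficit $\eta=\frac12|\Lambda|^2-\frac12\int|m|^2d\omega\ge0$ satisfies $\dot\eta\ge4\varepsilon\eta$ for a suitable $\varepsilon$. Hence $\eta=O(e^{4\varepsilon s})$. Cauchy–Schwarz on unit intervals gives
$$\int_{-\infty}^s\dot\eta^{1/2}=O(e^{2\varepsilon s}). \tag{5}$$

In case Y, (5) bounds $\|A(s)-A_0\|_{L^2}$. All Sobolev norms of $A(s)-A_0$ are bounded, so interpolation gives $O(e^{\varepsilon s})$ in each of them.

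In case E, the form $\beta=d_Av$ satisfies
$$d_A^*\beta=(m-v)\nu,\qquad i{*}d_A\beta=[m-v,v]\nu .$$
The elliptic estimate for $d\oplus d^*$, together with $L^3\cdot L^2\subset L^{6/5}\subset W^{-1,3}$, gives
$$\|\dot A\|_{L^3}=\|\beta\|_{L^3}\le C_2\big(\|\beta\|_{L^2}+\|m-v\|_{L^2(\nu)}\big).$$
So (5) bounds $\|A(s)-\tilde A_0\|_{L^3}$.

In both cases the claim follows because $v$ depends smoothly on $A$. ∎

Decrease $\varepsilon$ so that $\varepsilon<|\kappa|$ for every nonzero eigenvalue $\kappa$ of $\mathrm{ad}\Lambda$. For $a\in N(A_0)$ define the model path
$$a_s=e^{-s\,\mathrm{ad}\Lambda}a,\qquad B_s=e^{f\Lambda}\cdot(A_0+a_s)=e^{(f-s)\Lambda}\cdot(A_0+a).$$
The idea of comparing the flow with such a model by complex gauge transformations is Wilkin's [W1]. Here we obtain an exact parametrization.

**Proposition 5.** *In either case, for each $a\in N(A_0)$ there is a unique trajectory of the form $A^a(s)=g(s)\cdot B_s$ with*
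$$\dot g=g\Lambda-v(g\cdot B_s)\,g,\qquad \|g(s)-1\|_{\mathfrak B}=O(e^{\varepsilon s})\quad(s\to-\infty). \tag{6}$$
*Every trajectory starting at $\tilde A_0$ equals $A^a$ for exactly one $a$. The construction is gauge equivariant, continuous in $(A_0,a)$ and smooth in $a$. Moreover $A^a(s+t)=A^{a_t}(s)$.*

*Proof.* With $q=ge^{-s\Lambda}$, the equation in (6) becomes $\dot q=-v(q\cdot B_0)q$. So its solutions give solutions of (2).

**Existence and uniqueness.** Write $g=ke^w$, with $k$ unitary and $w$ Hermitian. Put $S(w)=\sinh(\mathrm{ad}\,w)/\mathrm{ad}\,w$, which is self-adjoint and at least 1. The Hermitian and skew parts of (6) are
$$\dot w=S(w)^{-1}\big[\cosh(\mathrm{ad}\,w)\Lambda-v(e^w\cdot B_s)\big], \tag{7}$$
$$k^{-1}\dot k=\mathrm{Skew}\big(e^w\Lambda e^{-w}-(\partial_se^w)e^{-w}\big). \tag{8}$$

We claim that (7) has the form $\dot w+Tw=Q(w,a_s)$, where $Q$ is smooth with values in a Banach space $\mathfrak B'$, and
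$$Q(0,0)=0,\qquad D_wQ(0,0)=0,\qquad \|e^{-tT}\|_{\mathfrak B'\to\mathfrak B}\le C_3(1+t^{-1/2})e^{\varepsilon t/2}. \tag{9}$$

In case Y, (1) shows that $R(e^w\cdot B_s)$ is $S(w)\Delta_{A_0}w$ plus terms with at most one derivative of $w$. It also shows that the linearization of $R$ in $w$ at the origin is $\Delta_{A_0}$. Take $T=\Delta_{A_0}$ and $\mathfrak B'=H^{l-1}$.

In case E, take $\mathfrak B'=\mathfrak B$. Differentiate $(\Delta_A+\nu)v=R$ at $A=\tilde A_0$ in the direction $i{*}d_Aw$. Since $d_A\Lambda=0$ and
$$d_A^*[i{*}d_Aw,\Lambda]=[[R,w],\Lambda]=-\nu(\mathrm{ad}\Lambda)^2w,$$
the derivative of $v$ is
$$T=(\Delta_A+\nu)^{-1}\big(\Delta_A+\nu(\mathrm{ad}\Lambda)^2\big).$$
The operator $T-1$ is compact. Every eigenvalue of $T$ is the quotient of a nonnegative quadratic form by a positive one. So the spectrum of $T$ lies in $[0,\infty)$, which gives (9).

A solution of (7) that is $O(e^{\varepsilon s})$ is therefore the same as a solution of
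$$w(s)=\int_{-\infty}^se^{-(s-\tau)T}Q(w(\tau),a_\tau)\,d\tau$$
with that decay. Use the norm $\sup_{s\le0}e^{-\varepsilon s}\|w(s)\|_{\mathfrak B}$. By (9), the right side is a contraction on a small ball when $a$ is small, and the fixed point is smooth in $a$. It is also continuous in $A_0$: for nearby Yang–Mills connections keep $T$ fixed and absorb the difference into $Q$, which still vanishes at the origin.

A time translation makes any $a$, and any solution that is $O(e^{\varepsilon s})$, small. So for every $a$ there is exactly one such solution near $-\infty$. In case Y it is consequently independent of $l$, and it is smooth by parabolic regularity. The right side of (8) decays exponentially, so (8) has a unique solution with $k(-\infty)=1$.

In case E, equation (3) gives
$$R(A^a(s))=\nu\int_{-\infty}^se^{\tau-s}v(A^a(\tau))\,d\tau .$$
So $A^a(s)$ lies in $\mathcal A_\nu$ and converges there to $\tilde A_0$.

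Extend $A^a$ to all $s$ by the flow, and extend $g$ by the linear equation $\dot g=g\Lambda-v(A^a)g$. The dependence on parameters persists on compact time intervals, since (7) is a semilinear parabolic equation in case Y and an ordinary differential equation in case E. Uniqueness gives equivariance and the formula for time translation.

**Surjectivity.** Let $A(s)$ be a trajectory starting at $\tilde A_0$. As in Levinson's asymptotic integration, we first solve $\dot g=g\Lambda-v(A(s))g$ with $g=e^y$, where $y$ is a $\mathfrak g_P$-valued section that is $O(e^{\varepsilon s})$. The equation is
$$(\partial_se^y)e^{-y}+\Lambda-e^y\Lambda e^{-y}=r(s),\qquad r=\Lambda-v(A(s)).$$
The left side is a smooth map from weighted $C^1$ paths to weighted $C^0$ paths in $\mathfrak B$ over $(-\infty,0]$. Its derivative at $0$ is $\partial_s+\mathrm{ad}\Lambda$. On $\mathfrak g_\kappa$ this has the bounded right inverse
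$$r\mapsto\int_{-\infty}^se^{-\kappa(s-\tau)}r(\tau)\,d\tau\quad(\kappa\ge0),\qquad r\mapsto-\int_s^0e^{-\kappa(s-\tau)}r(\tau)\,d\tau\quad(\kappa<0).$$
By Lemma 4, $r$ is small after a time translation. The implicit function theorem therefore provides $g$ near $-\infty$.

The connection $(ge^{(f-s)\Lambda})^{-1}\cdot A(s)$ is independent of $s$. Call it $A_0+b$. Then
$$A_0+e^{-s\,\mathrm{ad}\Lambda}b=e^{-f\Lambda}g^{-1}\cdot A(s)\longrightarrow A_0\qquad(s\to-\infty),$$
so $b$ takes values in $\mathfrak u$. By Lemma 3, $A_0+b=e^x\cdot(A_0+a)$ with $a\in N(A_0)$. The path
$$g'=g\exp\big(e^{(f-s)\mathrm{ad}\Lambda}x\big)$$
satisfies $A(s)=g'\cdot B_s$ and (6). Hence $A=A^a$.

**Injectivity.** Suppose $A^a=A^{a'}$, with corresponding paths $g$ and $g'$. They solve the same linear equation, so
$$g^{-1}g'=e^{(f-s)\Lambda}\,g_0\,e^{-(f-s)\Lambda}$$
with $g_0$ independent of $s$. This tends to 1 as $s\to-\infty$. Taking logarithms for $s\ll0$ shows that $g_0=e^x$ with $x$ a section of $\mathfrak u$. Since $g_0\cdot(A_0+a')=A_0+a$, Lemma 3 gives $a=a'$. ∎

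## 4. Proof of Theorem B

In case Y, the trajectory $A^a$ converges to $\mathrm{gr}(A_0+a)$ by (F1). We prove the analogue in case E, adapting the convexity argument for moment map flows (compare [Tr]).

**Lemma 6.** *In case E, as $s\to+\infty$, $A^a(s)$ converges in $\mathcal P/K$ to the critical point corresponding to $\mathrm{gr}(A_0+a)$.*

*Proof.* By Lemma 1, any sequence $s_j\to\infty$ has a subsequence along which $A^a(s_j)\to A_*$ in $L^3$, after gauge transformations. By (4), $\int_0^\infty\|d_Av\|^2ds<\infty$. Continuous dependence on initial data then shows that $A_*$ is stationary, say $R(A_*)=\Lambda_*\nu$. Along the subsequence, $v\to\Lambda_*$ and $\dot v\to0$ in $W^{1,3}$.

The possible values of $|\Lambda_*|$ form a discrete set, and $\|v(s)\|_\infty$ is continuous in $s$. So $\ell=|\Lambda_*|$ is the same for all limit points, and
$$\|v\|_\infty\to\ell,\qquad\langle v,R\rangle\to\ell^2,\qquad\|\dot v\|_\infty\to0 .$$
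Since $\partial_s(m-v)=-(m-v)-\dot v$, we get $m-v\to0$ in $L^2(\nu)$. Thus the subsequences converge in $\mathcal A_\nu$, and it remains to identify $A_*$.

Let $B$ be any smooth connection in the complex orbit of $A_0+a$. Write $A^a(s)=q(s)\cdot B$, with $\dot q=-vq$ and $q=ke^w$. Then $S(w)\dot w=-k^{-1}vk$. So $|\dot w|\le|v|$, and $\|w\|_\infty\le\ell s+o(s)$. By (F2),
$$-\ell^2s+o(s)=\mathcal M(q(s))\ge\langle w,R(B)\rangle\ge-(\ell s+o(s))\|R(B)\|_{L^2}.$$
Hence $\mathrm{YM}(B)\ge\ell^2/2$.

Let $A_\infty$ be a smooth Yang–Mills connection corresponding to $A_*$ under Lemma 2. It has energy $\ell^2/2$, and it lies in the $L^3$-closure of the $W^{1,3}$ complex orbit of $A_0+a$. The map $(g,b)\mapsto g\cdot(A_\infty+b)$, with $b$ a harmonic $\mathfrak g_P$-valued $(0,1)$-form, is a submersion at $(1,0)$. So the orbit contains connections $A_\infty+b_j$ with $b_j$ harmonic and $b_j\to0$. By elliptic regularity, these lie in the smooth complex orbit.

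Thus $A_\infty$ lies in the $C^\infty$-closure of that orbit and attains the infimum of $\mathrm{YM}$ on it. By (F1), its gauge class is $\mathrm{gr}(A_0+a)$. ∎

Now let $Z\subset X$ be a component of the critical set. It is compact by Uhlenbeck's compactness theorem, and $\mathrm{YM}$ has a constant value $c_Z$ on it. The spaces $N(A_0)$ form a $K$-equivariant Hermitian vector bundle $\mathcal N\to Z$. For either flow, Lemma 2 and Proposition 5 give a continuous equivariant bijection
$$\mathcal N\longrightarrow\{\text{trajectories starting in }Z\}. \tag{10}$$

We show that its inverse is continuous. Unit vectors give nonconstant trajectories. By compactness, their energy at $s=0$ is at most $c_Z-\delta$ for some $\delta>0$. If $|a_j|\to\infty$, then $A^{a_j}(s)=A^{a_j'}(s+t_j)$ with $|a_j'|=1$ and $t_j\to\infty$. So at each fixed $s$, the energy of $A^{a_j}$ is eventually at most $c_Z-\delta$. Such trajectories cannot converge to one starting in $Z$.

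Hence convergent trajectories have bounded parameters. By continuity and injectivity of (10), these parameters converge. So (10) is a homeomorphism.

Composing the inverse of (10) in case Y with (10) in case E gives the required homeomorphism. It respects time translation and initial points by Proposition 5. It respects terminal points modulo $K$ by (F1) and Lemma 6. ∎

## 5. Proof of Theorem A

Identify $S^2$ conformally with $\mathbb P^1$ so that $x_0=\infty$. Write homomorphisms $S^1\to K$ as $z^\lambda$, with $\lambda\in i\,\mathrm{Lie}K$.

A loop $\gamma$ in $G$ defines a holomorphic bundle by the gluing rule $\sigma_\infty=\gamma\sigma_0$. By Grothendieck's theorem [Gro], every holomorphic $G$-bundle is isomorphic to that of some $z^\mu$, with $\mu$ unique up to conjugacy. Call $\mu$ its *type*.

Let $A_\lambda$ be the connection induced by $\lambda$ from the constant-curvature connection on $\mathcal O(-1)$. It is Yang–Mills of type $\lambda$, with $\Lambda=-2\pi\lambda$ and stabilizer $K_\lambda$.

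By (F1), $A_\mu$ minimizes $\mathrm{YM}$ on its complex orbit, and every connection of type $\mu$ flows to the gauge class of $A_\mu$. So the stable manifold of $Z_\mu$, lifted to $\mathcal A$, is the complex orbit of $A_\mu$. This is a submanifold of finite codimension, with tangent space $\operatorname{im}\bar\partial_A$ at $A$ [AB].

By Proposition 5, the unstable manifold of $A_\lambda$ is parametrized by $N=N(A_\lambda)$. The derivative of $a\mapsto A^a(0)=g(0)\cdot(A_\lambda+a)$ is
$$\delta a\longmapsto\mathrm{Ad}_{g(0)}\delta a\pmod{\operatorname{im}\bar\partial_{A^a(0)}}. \tag{11}$$
At $a=0$ this is injective, while $Z_\lambda$ is tangent to $\operatorname{im}\bar\partial$. So evaluation embeds a neighbourhood of the zero section of $K\times_{K_\lambda}N$. Our parametrization therefore gives the unstable manifold its usual smooth structure.

**Part 1.** By (11), it suffices to prove that, for every $a\in N$,
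$$N+\operatorname{im}\bar\partial_{A_\lambda+a}=\Omega^{0,1}(\mathfrak g_P). \tag{12}$$
For $\kappa\ge0$, the bundle $\mathfrak g_\kappa$ is a sum of line bundles of nonnegative degree, so $H^1(\mathbb P^1,\mathfrak g_\kappa)=0$. Thus (12) holds at $a=0$. Surjectivity is an open condition, so it holds for small $a$.

The transformation $e^{-s\Lambda}$ preserves $N$ and sends $A_\lambda+a$ to $A_\lambda+a_s$. Since $a_s\to0$ as $s\to-\infty$, (12) holds for all $a$.

**Part 2.** Let $\mathfrak g^j\subset\mathrm{Lie}\,G$ be the $j$-eigenspace of $\mathrm{ad}\lambda$, and put
$$\mathfrak n_\lambda=\bigoplus_{0<k<j}z^k\mathfrak g^j .$$
We use Pressley's description of the Kähler energy flow on smooth loops, $\Omega K=LG/L^+G$ [Pr; PS, §§8.6, 8.9]:

- The unstable manifold of $z^\lambda$ is parametrized by $x\mapsto e^xz^\lambda L^+G$, for $x\in\mathfrak n_\lambda$. That of $Z_\lambda$ is $K\times_{K_\lambda}\mathfrak n_\lambda$.
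- Up to a constant rescaling of time, the flow on it is $(\psi_sx)(z)=x(e^sz)$.
- The stable manifold of $Z_\mu$ consists of the loops of type $\mu$.

We identify $\mathfrak n_\lambda$ with $N$ in a way that preserves types. Work in the standard holomorphic frame over $\mathbb P^1\setminus\{0\}$. Let $\chi$ be a cutoff equal to 1 near $0$ and to 0 near $\infty$.

The eigenbundle $\mathfrak g_{-2\pi j}$ is $\mathfrak g^j\otimes\mathcal O(-j)$. The Čech cocycles $z^k$ with $0<k<j$ form a basis of $H^1(\mathcal O(-j))$. Hence the forms $x\,\bar\partial\chi$, for $x\in\mathfrak n_\lambda$, make up a complement as in Lemma 3.

Apply that lemma to this complement and to $N$. We obtain mutually inverse $K_\lambda$-equivariant polynomial maps $x\leftrightarrow a$, with $A_\lambda+x\bar\partial\chi$ complex gauge equivalent to $A_\lambda+a$. By uniqueness, they intertwine $a\mapsto a_s$ with
$$\phi_sx=e^{2\pi s\,\mathrm{ad}\lambda}x .$$

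Since $x$ is holomorphic on $\mathbb C^*$,
$$\bar\partial+x\bar\partial\chi=e^{-\chi x}\,\bar\partial\,e^{\chi x}=e^{(1-\chi)x}\,\bar\partial\,e^{-(1-\chi)x}.$$
So holomorphic sections are $e^{-\chi x}\sigma_\infty$ away from $0$, and $e^{(1-\chi)x}z^\lambda\sigma_0$ away from $\infty$. The gluing rule is therefore $\sigma_\infty=e^xz^\lambda\sigma_0$. Hence the Yang–Mills trajectory and the energy trajectory labelled by $x$ end in the same $Z_\mu$.

We now have two linear flows $\phi$ and $\psi$ on $\mathfrak n_\lambda$. Both preserve types and commute with $K_\lambda$. On $z^k\mathfrak g^j$ they have the positive weights $2\pi j$ and $k$, respectively.

Choose a $K_\lambda$-invariant Hermitian norm making these summands orthogonal, with unit sphere $\mathbb S$. Each flow gives a diffeomorphism $\mathbb R\times\mathbb S\to\mathfrak n_\lambda\setminus\{0\}$. Define
$$\Theta(0)=0,\qquad\Theta(\phi_sy)=\psi_sy\quad(y\in\mathbb S).$$
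This is an equivariant homeomorphism and a diffeomorphism away from $0$. It conjugates $\phi$ to $\psi$ and preserves types. Its extension to $K\times_{K_\lambda}\mathfrak n_\lambda$ proves Part 2.

By Part 1, the points of type $\mu$ form a submanifold. Restricting to it and dividing by time translation gives the statement about moduli spaces. ∎

**Example.** Let $K=SU(2)$ and $\lambda=\mathrm{diag}(d,-d)$, so that $x$ has coefficients $x_1,\dots,x_{2d-1}$. Twist the rank 2 bundle by $\mathcal O(-1)$. The gluing rule identifies its sections with the kernel of the Hankel matrix $(x_{i+j-1})_{1\le i,j\le d}$. So, for any metric, the Yang–Mills flow lines from $A_\lambda$ to the critical manifold of $\mathcal O(d')\oplus\mathcal O(-d')$, with $0\le d'<d$, are the complex $d\times d$ Hankel matrices of corank $d'$ modulo positive scalars.

## 6. Proof of Theorem C

**The holonomy map.** Let $\Gamma$ be a bouquet of $2h$ smooth loops, radial near $x_0$ in some chart, that cuts $\Sigma$ into the standard polygon. If $h=0$, take $\Gamma=\{x_0\}$. Choose a smooth map from the square $\{(r,t)\}=[0,1]^2$ to $\Sigma$ such that:

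- the open square maps diffeomorphically onto $\Sigma\setminus\Gamma$;
- the sides $r=0$, $r=1$ and $t=0$ map to $x_0$;
- the side $t=1$ runs through the product of commutators.

Reparametrize $t$, and then $r$ for each $t$, so that the area form on the open square is $dr\,dt$. Define $\Phi(A)=(\rho,\gamma)$, where $\rho$ is the holonomy along $\Gamma$ and $\gamma(t)$ is the holonomy of the loop $r\mapsto(r,t)$.

Transport $p_0$ along these loops. In the resulting frame $A=\alpha\,dt$, with $\alpha(0,t)=0$ and $\alpha(1,t)=-\gamma'\gamma^{-1}$. Put $\varphi=-\partial_r\alpha$ and $\bar\varphi=\int_0^1\varphi\,dr$. Then $|\varphi|=|F_A|$ and $\gamma'\gamma^{-1}=\bar\varphi$. This gives the Gravesen–Fine splitting
$$\mathrm{YM}(A)=\tfrac12\|\varphi\|_{L^2}^2=E(\Phi(A))+\tfrac12\|\varphi-\bar\varphi\|_{L^2}^2 .$$

For any $\varphi\in L^2$, let $\gamma_\varphi$ solve $\gamma'\gamma^{-1}=\bar\varphi$ with $\gamma(0)=1$. Set
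$$Y=\{(\rho,\varphi)\in K^{2h}\times L^2:\gamma_\varphi(1)=[\rho]\}.$$
A superscript $c$ will denote the subset where $\frac12\|\varphi\|^2<c$. Then $\Phi$ factors as
$$X^c\to Y^c\to\{E<c\}.$$
The second map is a homotopy equivalence, by shrinking $\varphi-\bar\varphi$ linearly. It remains to treat the first.

**Compactly supported curvature.** Let $Q$ be a closed square inside the open square. Let $X_Q$ consist of the connections with curvature supported in $Q$. Let $Y_Q\subset Y$ consist of the pairs with $\varphi$ smooth and supported in $Q$, with the $C^\infty$ topology.

The map $X_Q\to Y_Q$ is a homeomorphism. To invert it, take the connection $-(\int_0^r\varphi)\,dt$ on the square. It is flat outside $Q$, with holonomy $\gamma_\varphi(1)=[\rho]$ around $Q$. So it glues to the flat connection with holonomy $\rho$ on $\Sigma\setminus Q$. The gluing that matches base frames is unique and depends continuously on the data.

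We prove the following for both $W=X$ and $W=Y$.

$(*)$ *Every compact family in $W^c$ can be deformed within $W^c$ to a continuous family in some $W_Q^c$. A given compact subfamily that is continuous in some $W_{Q_0}^c$ moves continuously within $W_Q^c$.*

Applied to spheres and discs, $(*)$ shows that the homotopy groups and path components of $W^c$ are the direct limits of those of the $W_Q^c$. Since $X_Q^c\cong Y_Q^c$, this proves the theorem.

**Proof of $(*)$ for $X$.** Let $\chi:\mathbb R\to[0,1]$ equal 1 on $[-1,1]$ and have support in $(-2,2)$. For $\tau\in[0,1]$, define $\theta'_\tau$ in the chart at $x_0$ by
$$y\mapsto(1-\tau\chi(|y|/\delta))\,y .$$
Take thin disjoint strips around the parts of $\Gamma$ outside $\{|y|<\delta/4\}$, with $\Gamma$ given by $y_2=0$. On these define $\theta''_\tau$ by
$$(y_1,y_2)\mapsto\big(y_1,(1-\tau\eta(y_1)\chi(y_2/\delta'))\,y_2\big).$$
Here $\delta'\ll\delta$, and the cutoff $\eta$ vanishes near the ends of each strip and equals 1 outside $\{|y|<\delta/2\}$. Extend both maps by the identity, and put $\theta_\tau=\theta_\tau'\circ\theta_\tau''$.

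The maps $\theta_\tau$ fix $x_0$, preserve an arbitrarily small neighbourhood $U$ of $\Gamma$, and are the identity outside $U$. Their Jacobian determinants are bounded independently of $U$; for $\theta''_\tau$ this holds because its derivative is triangular. Hence
$$\mathrm{YM}(\theta_\tau^*A)\le\mathrm{YM}(A)+C_4\operatorname{area}(U)\,\|F_A\|_\infty^2 .$$
Near $\Gamma$ the map $\theta_1$ has rank at most 1, so $\theta_1^*A$ is flat there. Taking $U$ small and disjoint from $Q_0$ gives $(*)$.

**Proof of $(*)$ for $Y$.** Choose an orthonormal basis of $L^2$ consisting of smooth compactly supported functions. Let $\Pi_j$ be the projection onto the span of the first $j$ of them. Put
$$\varphi_\tau=(1-\tau)\varphi+\tau\Pi_j\varphi,\qquad\zeta_\tau=\log\big(\gamma_{\varphi_\tau}(1)^{-1}[\rho]\big).$$
For large $j$, both $\varphi_\tau-\varphi$ and $\zeta_\tau$ are uniformly small on the compact family.

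Choose $\beta\in C_c^\infty(0,1)$ with integral 1, and use the deformation
$$\varphi_\tau+\beta(r)\beta(t)\,\mathrm{Ad}_{\gamma_{\varphi_\tau}(t)}\zeta_\tau .$$
Its associated path is $\gamma_{\varphi_\tau}(t)\exp(\zeta_\tau\int_0^t\beta)$, which ends at $[\rho]$. So the deformation starts at $\varphi$, stays in $Y^c$ for large $j$, and ends in some $Y_Q^c$. It also preserves smoothness, compact support and $C^\infty$ continuity. This proves $(*)$, and with it Theorem C. ∎

## References

[AB] M. F. Atiyah, R. Bott, The Yang–Mills equations over Riemann surfaces, *Phil. Trans. R. Soc. Lond. A* 308 (1983).

[Da] Davies, *The Yang–Mills functional over Riemann surfaces and the loop group*, PhD thesis, 1996 (as reported in [Sw1]).

[Do] S. K. Donaldson, Anti self-dual Yang–Mills connections over complex algebraic surfaces and stable vector bundles, *Proc. London Math. Soc.* 50 (1985).

[FH] Th. Friedrich, L. Habermann, Yang–Mills equations on the two-dimensional sphere, *Comm. Math. Phys.* 100 (1985).

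[Fi] D. S. Fine, Energy in Yang–Mills on a Riemann surface, arXiv:math/0002072.

[Gra] J. Gravesen, Loop groups and Yang–Mills theory in dimension two, *Comm. Math. Phys.* 127 (1990).

[Gro] A. Grothendieck, Sur la classification des fibrés holomorphes sur la sphère de Riemann, *Amer. J. Math.* 79 (1957).

[Ma] S. Mardare, On Pfaff systems with $L^p$ coefficients in dimension two, *C. R. Math.* 340 (2005).

[Pr] A. Pressley, The energy flow on the loop space of a compact Lie group, *J. London Math. Soc.* 26 (1982).

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford, 1986.

[Rå] J. Råde, On the Yang–Mills heat equation in two and three dimensions, *J. reine angew. Math.* 431 (1992).

[Sa] Y. Savelyev, Yang–Mills theory and jumping curves, arXiv:1312.0928.

[Sw1] J. Swoboda, The Yang–Mills gradient flow and loop spaces of compact Lie groups, arXiv:1104.5514.

[Sw2] J. Swoboda, Morse homology for the Yang–Mills gradient flow, arXiv:1103.0845.

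[Tr] S. Trautwein, A survey of the GIT picture for the Yang–Mills equation over Riemann surfaces, arXiv:1511.08122.

[W1] G. Wilkin, The reverse Yang–Mills–Higgs flow in a neighbourhood of a critical point, arXiv:1605.05970.

[W2] G. Wilkin, Moment map flows and the Hecke correspondence for quivers, arXiv:1307.3728.

[Wo] C. Woodward, The Yang–Mills heat flow on the moduli space of framed bundles on a surface, arXiv:math/0211231.
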